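\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Maxload}{MaxLoad}

\title{A first-moment proof of the power of thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the two-thinning model, each of $\Theta(n)$ balls is offered one of $n$ bins at random, and an overseer either takes the offer or sends the ball to a fresh random bin. Feldheim and Gurel-Gurevich proved that a threshold rule is asymptotically optimal, with maximum load $(1+o(1))\sqrt{\frac{8\log n}{\log\log n}}$. We give a short proof that uses only first moments. The lower bound comes from charging a cost to each ball and estimating the total cost in two ways.
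\end{abstract}
\smallskip
\noindent\textbf{Keywords.} Thinning, balls and bins, balanced allocation, threshold strategy, charging argument.

\section{Introduction and Results}

Let $\rho>0$ be a constant, and suppose that $\lfloor\rho n\rfloor$ balls are placed in $n$ bins, one at a time. Every ball arrives with a uniformly random bin, its \emph{primary allocation}. An overseer, who knows the past, accepts or rejects this bin. A rejected ball goes to its \emph{secondary allocation}, a second uniformly random bin which is revealed only after the decision. All these random bins are independent. The overseer's rule is called a \emph{two-thinning strategy}.

Write $\Maxload^g_t$ for the largest number of balls in a bin once $\lfloor t\rfloor$ balls have been placed using the strategy $g$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We call $f$ \emph{asymptotically optimal} if, for every strategy $g$, with high probability $\Maxload^f_{\rho n}\le(1+o(1))\Maxload^g_{\rho n}$.

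The \emph{$\ell$-threshold strategy} rejects a primary allocation exactly when the same bin has already served as a primary allocation at least $\ell$ times. The purpose of this note is to give a simple proof of the main theorem of~\cite{FG}.

\begin{thm}[Feldheim and Gurel-Gurevich]\label{thm:main}
For every fixed $\rho>0$, the threshold strategy $f$ with threshold $\sqrt{\frac{2\log n}{\log\log n}}$ is asymptotically optimal, and with high probability
\[
\Maxload^f_{\rho n}=(1+o(1))\sqrt{\frac{8\log n}{\log\log n}}.
\]
\end{thm}

The lower bound that we obtain is slightly sharper than the original one: under any strategy, with high probability, the maximum load exceeds $\sqrt{\frac{8\log n}{\log\log n}}-6$.

\subsection{Discussion}

\textbf{Earlier work.}
Without an overseer the maximum load is of order $\log n/\log\log n$. Azar, Broder, Karlin and Upfal~\cite{ABKU} showed that an overseer who sees both bins before deciding can reduce it to $\log_2\log n+O(1)$. Two-thinning was introduced by Dwivedi, Feldheim, Gurel-Gurevich and Ramdas~\cite{DFGR}, and threshold rules had been analysed in a parallel setting by Adler, Chakrabarti, Mitzenmacher and Rasmussen~\cite{ACMR}. Feldheim and Li~\cite{FL} extended Theorem~\ref{thm:main} to any fixed number of retries. For the case of more than $\Theta(n)$ balls, see~\cite{LS,FGL}.

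\textbf{Previous proofs.}
The main difficulty in Theorem~\ref{thm:main} is the lower bound, which must hold against every adaptive strategy. The two proofs that we know of, in~\cite{FG} and~\cite{FL}, cut time into a growing number of stages. They show by induction that, unless some bin is already overloaded, many bins hold $k$ balls after $k$ stages. The inductive step needs two tail estimates for occupancy problems, one for primary and one for secondary allocations, and these are derived from a Poisson comparison lemma and Hoeffding's inequality.

\textbf{The present proof.}
We look at a single ball. Each ball is charged a cost, in such a way that the total is always small. A deterministic inequality then shows that, as long as all loads are low, the next ball is expensive on average, whatever the overseer does. Linearity of expectation finishes the proof. There are no stages, no induction, no Poisson approximation and no concentration inequalities.

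\textbf{What is borrowed.}
From~\cite{FG} we keep the geometric benchmarks for the number of bins of each load, the observation that accepting and rejecting at a critical load are both harmful, and the final use of $ab\le(a+b)^2/4$. Our upper bound follows the plan of~\cite{FG}, with Markov's inequality replacing the Poisson estimates. Counting balls by their height goes back to~\cite{ABKU}. The total cost is a potential function, and potentials of other kinds are a standard tool in this area (see, e.g.,~\cite{PTW}). What appears to be new is the cost function~\eqref{eq:cost} and the resulting reduction to one step of the process.

\section{Preliminaries}

Suppose that $r$ balls are placed independently and uniformly in $n$ bins, and let $a\ge1$ be an integer. A union bound over sets of $a$ balls gives
\begin{equation}\label{eq:union}
\Prob(\text{a given bin receives at least $a$ balls})\le\binom{r}{a}n^{-a}\le\Big(\frac{er}{an}\Big)^a.
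\end{equation}

\section{Notation}

Logarithms are natural, and $n$ is assumed to be large. Set
\[
N=\lfloor\rho n\rfloor,\qquad \ell=\sqrt{\frac{2\log n}{\log\log n}},\qquad \lambda=\sqrt{\log n},\qquad H=\sum_{i=1}^n\frac1i .
\]
The load in Theorem~\ref{thm:main} is thus $(2+o(1))\ell$, and we have
\begin{equation}\label{eq:param}
\lambda^{\ell^2}=n,\qquad \ell=o(\lambda),\qquad \lambda\ge2,\qquad H\le1+\lambda^2 .
\end{equation}

Let $\cF_t$ be the $\sigma$-algebra generated by the primary and secondary allocations of the first $t$ balls, together with any independent randomness used by the overseer. The decision about ball $t$ depends only on $\cF_{t-1}$ and on the primary allocation of that ball.

The \emph{load} of a bin is the number of balls in it. A ball has \emph{height} $k$ if it is the $k$-th ball to enter its bin, and \emph{rank} $i$ if it is the $i$-th ball of that height to be placed.

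\section{Upper bound on \texorpdfstring{$\Maxload^f_{\rho n}$}{MaxLoad}}

We allow any integer threshold asymptotic to $\ell$, so neither rounding nor the choice of whether to count the current ball matters.

\begin{propos}\label{prop:upper}
Let $f$ be the $L$-threshold strategy, where $L=(1+o(1))\ell$ is an integer. For every fixed $\eps>0$,
\[
\Prob\big(\Maxload^f_{\rho n}>(2+\eps)L\big)=o(1).
\]
\end{propos}

Letting $\eps$ tend to $0$ slowly gives the upper bound in Theorem~\ref{thm:main}.

\begin{proof}
Let $R$ be the number of rejected balls, and put $q=(3\rho/L)^L$. A ball is rejected only if $L$ earlier balls share its primary allocation. By~\eqref{eq:union} this has probability at most $(e\rho/L)^L$, so Markov's inequality gives
\[
\Prob(R>qn)\le\rho\,(e/3)^L=o(1).
\]
Now condition on the primary allocations, and suppose that $R\le qn$. The set of rejected balls is then determined, while their secondary allocations are still independent and uniform. Put $b=\lceil(1+\eps)L\rceil$, which is at least $3$. By~\eqref{eq:union}, the probability that some bin receives at least $b$ rejected balls is at most
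\[
nq^b=n\exp\Big(-bL\log\frac{L}{3\rho}\Big)=n^{-\eps+o(1)},
\]
since $L^2\log L=(1+o(1))\log n$. No bin receives more than $L$ accepted balls. Hence, with high probability, every load is at most $L+b-1<(2+\eps)L$.
\end{proof}

\section{Lower bound on \texorpdfstring{$\Maxload^g_{\rho n}$ for any strategy $g$}{MaxLoad for any strategy}}

Let $M=\lfloor2\ell\rfloor-5$.

\begin{propos}\label{prop:lower}
Every strategy $g$ satisfies
\[
\Prob\big(\Maxload^g_{\rho n}<M\big)\le\frac{2Mn}{(\lambda-1)N}.
\]
\end{propos}

The right-hand side tends to $0$ because $\ell=o(\lambda)$. So every strategy, $f$ included, has maximum load at least $(2-o(1))\ell$ with high probability. Together with Proposition~\ref{prop:upper}, this proves both assertions of Theorem~\ref{thm:main}.

To prove the proposition, charge a ball of height $k\le M$ and rank $i$ the \emph{cost}
\begin{equation}\label{eq:cost}
c(k,i)=\lambda^k\,\mathbf 1\{i\le n\lambda^{-k}\}+\frac{n}{Hi}.
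\end{equation}
Balls of height greater than $M$ are free. The first term will make acceptance expensive, and the second will do the same for rejection. Let $C_t$ be the cost of ball $t$. The balls of a given height have distinct ranks in $\{1,\dots,n\}$, and each term of~\eqref{eq:cost} sums to at most $n$ over these ranks. Therefore, for every outcome,
\begin{equation}\label{eq:budget}
\sum_{t=1}^N C_t\le2Mn.
\end{equation}

\begin{lemma}\label{lem:step}
On the event $\{\Maxload^g_{t-1}<M\}$ we have $\E[C_t\mid\cF_{t-1}]\ge\lambda-1$.
\end{lemma}

\begin{proof}
Condition on $\cF_{t-1}$, and let $y_j$ be one more than the number of bins whose current load is at least $j$. Thus
\[
n+1=y_0\ge y_1\ge\dots\ge y_M=1 .
\]
For $1\le j\le M$, exactly $y_{j-1}-y_j$ bins have load $j-1$. If ball $t$ enters one of them, it gets height $j$ and rank $y_j$.

Let $k$ be the least index with $y_k\le n\lambda^{-k}$. Then $1\le k\le M$, since $y_0>n$ and $\lambda^M\le\lambda^{\ell^2}=n$. By minimality $y_{k-1}>n\lambda^{1-k}$, so the primary allocation is a bin of load $k-1$ with probability
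\[
\frac{y_{k-1}-y_k}{n}\ge(\lambda-1)\lambda^{-k}.
\]
Costs are non-negative, so it suffices to show that in this case either decision has expected cost at least $\lambda^k$.

Accepting costs $c(k,y_k)\ge\lambda^k$, by the choice of $k$.

Rejecting sends the ball to a uniformly random bin, at expected cost
\[
s=\sum_{j=1}^M\frac{y_{j-1}-y_j}{n}\,c(j,y_j)\ \ge\ \frac1H\sum_{j=1}^M\Big(\frac{y_{j-1}}{y_j}-1\Big).
\]
Suppose that $s<\lambda^k$. The summands on the right are non-negative, so by~\eqref{eq:param} each ratio $y_{j-1}/y_j$ is at most $1+H\lambda^k\le\lambda^{k+3}$. Multiplying the ratios for $j=k,\dots,M$ gives $y_{k-1}\le\lambda^{(k+3)(M-k+1)}$. Using $ab\le(a+b)^2/4$, we obtain
\begin{equation}\label{eq:chain}
n<\lambda^{k-1}y_{k-1}\le\lambda^{(k+3)(M-k+2)}\le\lambda^{(M+5)^2/4}\le\lambda^{\ell^2}=n,
\end{equation}
a contradiction. Hence $s\ge\lambda^k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
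Loads never decrease, so Lemma~\ref{lem:step} gives
\[
\E\,C_t\ge(\lambda-1)\,\Prob\big(\Maxload^g_{t-1}<M\big)\ge(\lambda-1)\,\Prob\big(\Maxload^g_{\rho n}<M\big)
\]
for every $t\le N$. Sum over $t$ and compare with~\eqref{eq:budget}.
\end{proof}

\noindent\textbf{Remark (rates).}
The proof of Theorem~\ref{thm:main} is now complete. Its error probabilities tend to $0$ more slowly than those in the propositions of~\cite{FG}. The theorem does not need faster rates, but small changes recover them. Fix $\eps\in(0,1)$.

In Proposition~\ref{prop:upper}, changing one primary allocation changes $R$ by at most $1$. The Efron--Stein inequality therefore gives $\operatorname{Var}R\le N$. Since $\E R=o(qn)$ and $q=n^{-o(1)}$, using Chebyshev's inequality in place of Markov's yields an error probability of at most $n^{-\eps+o(1)}$.

For the lower bound, take $M=\lceil(2-\eps)\ell\rceil$ and $D=n^{\eps/2}$, and replace $n/(Hi)$ by $n/(H(i+D))$ in~\eqref{eq:cost}. Then~\eqref{eq:budget} still holds. So does Lemma~\ref{lem:step}: the ratios become $(y_{j-1}+D)/(y_j+D)$, and~\eqref{eq:chain} becomes $n<(1+D)\lambda^{(M+5)^2/4}=n^{1-\eps/2+\eps^2/4+o(1)}$, which is again false. Every cost is now at most $B=n/D$. As $e^{-x}\le1-x/2$ on $[0,1]$, we get $\E[e^{-C_t/B}\mid\cF_{t-1}]\le e^{-(\lambda-1)/(2B)}$ on the event $\{\Maxload^g_{t-1}<M\}$. Iterating this bound and using~\eqref{eq:budget}, we find that for large $n$,
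\[
\Prob\big(\Maxload^g_{\rho n}<(2-\eps)\ell\big)\le\exp\Big(\frac{4Mn-(\lambda-1)N}{2B}\Big)\le\exp\big(-n^{\eps/2}\big).
\]

\end{document}
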